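\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tab}{Tab}
\newcommand{\T}{\mathcal{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Staircase Tableaux, Dumont--Foata Polynomials, and a Product Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel, Josuat-Verg\`es and Williams showed that the Dumont--Foata polynomials
count alternative tableaux and permutation tableaux of staircase shape.
We give a short proof from the definitions. Once the fillings of the top row
are grouped by their set of occupied cells, their weights factor, and the
product is the defining recurrence of the polynomials. The same argument gives
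the six-variable refinement and a bijection with Viennot's pairs of maps.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to simplify the proof of the theorem of Corteel,
Josuat-Verg\`es and Williams on Genocchi numbers and staircase tableaux
\cite[Theorem 5]{CJW11}. We count the ways of adding one row to a tableau by
choosing first which cells are filled, and only afterwards their letters.
This order has three advantages:
\begin{itemize}
\item the count is a single product, with one correction for the empty row;
\item the symmetry of the polynomials is obtained and is never assumed;
\item the factors indicate a bijection with an older model of the same polynomials.
\end{itemize}

\subsection{Dumont--Foata polynomials and tableaux}

The polynomials of Dumont and Foata \cite{DuFo76} are given by $f_1=1$ and
\begin{equation}\label{rec}
f_{n+1}(a,b,c)=(a+b)(a+c)\,f_n(a+1,b,c)-a^2f_n(a,b,c).
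\end{equation}
Their values $f_n(1,1,1)=1,3,17,155,\dots$ are the Genocchi numbers $G_{2n+2}$.

Young diagrams are drawn with the longest row on top. The \emph{staircase}
$\delta_n$ is the diagram $(n,n-1,\dots,1)$. Its border has length $2n$, and its
\emph{corners} are the last cells of its $n$ rows.

\begin{definition}\cite{Vie08,Na11}
An \emph{alternative tableau} is a Young diagram in which some cells hold a
letter $\alpha$ or $\beta$, with no letter above an $\alpha$ in its column and
no letter to the left of a $\beta$ in its row. A column without $\alpha$, or a
row without $\beta$, is \emph{free}. We write $\T_n$ for the set of alternative
tableaux of shape $\delta_n$.
\end{definition}

\begin{definition}\cite{StWi07}
A \emph{permutation tableau} is a filling of a Young diagram by $0$'s and $1$'s
in which every column has a $1$ and every restricted $0$ has only $0$'s to its
left. Here a $0$ is \emph{restricted}, and a $1$ is \emph{superfluous}, when
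there is a $1$ above it in its column. A row is \emph{restricted} when it has a
restricted $0$.
\end{definition}

\begin{theorem}\cite{CJW11}\label{main}
For $n\geq0$, the polynomial
$(\alpha\beta\gamma)^nf_{n+1}(\alpha^{-1},\beta^{-1},\gamma^{-1})$ is the
generating function of each of the following:
\begin{itemize}
\item[(i)] alternative tableaux of shape $\delta_n$, where $\alpha$, $\beta$,
$\gamma$ count the letters $\alpha$, the letters $\beta$, and the empty corners;
\item[(ii)] permutation tableaux of shape $\delta_{n+1}$, where $\alpha$,
$\beta$, $\gamma$ count the $0$'s in the first row, the restricted rows, and the
corners holding a superfluous $1$.
\end{itemize}
\end{theorem}

\begin{remark}
The arXiv version of \cite{CJW11} prints $f_n$ here. With $f_1=1$ the index must
be $n+1$, as it is in \cite{Jos10}: the three fillings of a single cell give
$\alpha+\beta+\gamma$, and $f_2=ab+ac+bc$.
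\end{remark}

\subsection{Earlier proofs}

The proof in \cite{CJW11} starts from the continued fraction of
Randrianarivony and Zeng \cite{Ran94,Zen96}, which identifies the $f_n$ with
moments of continuous dual Hahn polynomials. It compares the resulting
tridiagonal matrix with an explicit solution of the Matrix Ansatz of
\cite{DEHP93}, uses the symmetry of $f_n$, and passes to tableaux by the
results of \cite{CoWi07}.

The simplest proof known to us, and the closest to ours, is that of
Josuat-Verg\`es \cite[Section 3]{Jos10}, who treats a refinement in six
variables. He deletes the longest column and divides the tableaux into six
classes. Four are counted directly, and two by auxiliary bijections which change
the type of an extreme letter. The six generating functions are then added up.

We keep his induction, in transposed form, and his idea of changing an extreme
letter. Growing a tableau one line at a time is also a standard method for
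permutation tableaux \cite{CoNa09,HiJa10}. What we add is the observation that
three choices are independent: the filled cells other than the corner, whether
the corner is filled, and the extreme letter. They give respectively the shift
$a\mapsto a+1$, the factor $a+c$ and the factor $a+b$ in \eqref{rec}. The six
classes and the bijections between them are then unnecessary, even in six
variables.

Section \ref{sec:alt} proves part (i) of Theorem \ref{main}, and Section
\ref{sec:perm} translates it into part (ii). Neither uses any outside result.
Section \ref{sec:more} contains three complements which play no role in the proof.

\section{Alternative tableaux}\label{sec:alt}

For $T\in\T_n$, let
\[
\wt(T)=a^{\#\text{free columns}}\;b^{\#\text{free rows}}\;c^{\#\text{filled corners}},
\qquad
A_n(a,b,c)=\sum_{T\in\T_n}\wt(T).
\]
A column has at most one $\alpha$ and a row at most one $\beta$. The three
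exponents are therefore $n$ minus the three statistics of Theorem
\ref{main}(i), and that statement is equivalent to the following.

\begin{proposition}\label{prop}
For $n\geq0$ we have $A_n(a,b,c)=f_{n+1}(a,b,c)$.
\end{proposition}

\begin{proof}
We have $A_0=1$. Let $n\geq 1$ and fix $T'\in\T_{n-1}$, of weight $wa^m$ with
$w$ a monomial in $b$ and $c$. We add a top row to $T'$ to form $T\in\T_n$.
The \emph{available} cells of this row are the $m$ cells above the free columns
of $T'$, and the new corner. The set $S$ of filled cells is any set of available
cells. Its leftmost cell holds $\alpha$ or $\beta$, and its other cells hold
$\alpha$. For $S\neq\emptyset$, the weight of $T$ is $w$ times
\begin{itemize}
\item $a$ for each available cell outside $S$, since its column is free;
\item $c$ if the new corner is in $S$;
\item $b$ if the leftmost letter is $\alpha$, since the new row is then free,
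and $a$ if it is $\beta$, since the column of this $\beta$ is then free.
\end{itemize}
The first two factors, summed over all $S$, give $(a+1)^m(a+c)$. The third,
summed over the letter, gives $a+b$. For $S=\emptyset$ the third factor should
be $b$ alone, so we subtract $a\cdot a^{m+1}$:
\[
\sum_T\wt(T)=(a+b)(a+c)\,w(a+1)^m-a^2\,wa^m .
\]
Summing over $T'$ gives
$A_n(a,b,c)=(a+b)(a+c)A_{n-1}(a+1,b,c)-a^2A_{n-1}(a,b,c)$, which is \eqref{rec}.
\end{proof}

Figure \ref{fig} shows the two tableaux arising from one choice of $T'$ and $S$.

\begin{figure}[h]
\[
\begin{array}{|c|c|c|c|}\hline
 & & \alpha & \alpha\\ \hline
 & \alpha & & \multicolumn{1}{c}{}\\ \cline{1-3}
\beta & & \multicolumn{2}{c}{}\\ \cline{1-2}
 & \multicolumn{3}{c}{}\\ \cline{1-1}
\end{array}
\hspace{2cm}
\begin{array}{|c|c|c|c|}\hline
 & & \beta & \alpha\\ \hline
 & \alpha & & \multicolumn{1}{c}{}\\ \cline{1-3}
\beta & & \multicolumn{2}{c}{}\\ \cline{1-2}
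 & \multicolumn{3}{c}{}\\ \cline{1-1}
\end{array}
\]
\caption{Here $m=2$ and $w=b^2$. Cells $1,3,4$ of the top row are available and
$S=\{3,4\}$. The weights are $w\cdot a\cdot c\cdot b$ and
$w\cdot a\cdot c\cdot a$.}\label{fig}
\end{figure}

As in \cite{CJW11,Jos10}, we can now recover the theorem of Dumont and Foata.

\begin{corollary}\cite{DuFo76}
The polynomial $f_n$ is symmetric in $a$, $b$ and $c$.
\end{corollary}

\begin{proof}
Symmetry in $b$ and $c$ is visible in \eqref{rec}. Transposing a tableau and
exchanging its letters gives symmetry in $a$ and $b$.
\end{proof}

\section{Permutation tableaux}\label{sec:perm}

Part (ii) follows from part (i) through the known correspondence between the two
kinds of tableaux \cite{CoNa09,Vie08,Na11}, which we verify for completeness.
Call an alternative tableau \emph{full} if every column has an $\alpha$.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
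In a permutation tableau $P$, replace the topmost $1$ of each column by $\alpha$
and the rightmost restricted $0$ of each restricted row by $\beta$, and erase the
other entries. The result $U$ is a full alternative tableau. The $0$'s of $P$
are exactly the cells above an $\alpha$ or weakly to the left of a $\beta$, so
$U$ determines $P$.

Conversely, given a full $U$, put $0$ in these cells and $1$ elsewhere. Each
$\alpha$ becomes the topmost $1$ of its column. A $0$ is thus restricted exactly
when it is not above an $\alpha$. Every $\beta$ gives such a $0$, and every such
$0$ is weakly to the left of a $\beta$, so it has only $0$'s to its left. The
filling is therefore a permutation tableau with image $U$.

The top row of a full tableau of shape $\delta_{n+1}$ has no $\beta$, and it has
an $\alpha$ exactly where there is none below. Deleting it is thus a bijection
$U\mapsto T$ onto $\T_n$. A column of $P$ begins with $0$ exactly when its
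$\alpha$ lies in $T$, and the restricted rows of $P$ are the rows of the
$\beta$'s of $T$. A corner has no cell below it or to its right, so it holds a
superfluous $1$ in $P$ exactly when it is empty in $U$. The corner of the top
row is never empty. Hence the statistics of (ii) become those of (i).
\end{proof}

\section{Refinements and related models}\label{sec:more}

\subsection{Six statistics and Dumont's polynomials}

Dumont's polynomials $\Gamma_n(x,y,z,\bar x,\bar y,\bar z)$ are determined
\cite{Ran94,Zen96} by $\Gamma_1=1$ and
\begin{equation}\label{rec6}
\Gamma_{n+1}=(x+\bar z)(y+\bar x)\,\Gamma_n^+
+\big(x(\bar y-y)+\bar x(z-\bar z)-x\bar x\big)\Gamma_n,
\end{equation}
where $\Gamma_n^+$ is $\Gamma_n$ with $x$ and $\bar x$ increased by $1$. The
product rule proves the whole theorem of Josuat-Verg\`es, whose rows are our
columns.

\begin{theorem}\cite{Jos10}
The polynomial $\Gamma_{n+1}$ is the generating function of $\T_n$ in which $x$
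counts empty columns, $\bar x$ free nonempty columns, $\bar y$ empty rows, $y$
free nonempty rows, $z$ corners holding $\beta$, and $\bar z$ corners holding
$\alpha$.
\end{theorem}

\begin{proof}
Follow the proof of Proposition \ref{prop}, with $T'$ of weight
$wx^k\bar x^{\ell}$. The cells above its free columns give
$(x+1)^k(\bar x+1)^{\ell}$, the corner gives $x+\bar z$, and the leftmost letter
gives $y+\bar x$. This assigns the correct weight whenever $S$ has a cell other
than the corner. For the remaining $S$, the factor $(x+\bar z)(y+\bar x)$
multiplying $wx^k\bar x^{\ell}$ should be $x\bar y+y\bar z+\bar xz$, according
as the corner is empty, $\alpha$ or $\beta$. The difference is the coefficient
of $\Gamma_n$ in \eqref{rec6}.
\end{proof}

\subsection{Tableaux and pairs of maps}

Let $\mathcal{P}_n$ be the set of pairs of maps $\varphi,\psi:[n]\to[n+1]$ such
that $\varphi(i)\geq i$ and $\psi(i)\geq i$ for all $i$, and every $j\in[n]$ is
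a value of $\varphi$ or of $\psi$. This is Viennot's model for $f_{n+1}$
\cite{Vie81}, with the forced values at $n+1$ omitted. In
\cite[Section 4]{CJW11} the authors ask for a direct bijection between $\T_n$
and known models such as this one. We obtain one by letting $\varphi$ record the
factor $a+c$ and $\psi$ the factor $a+b$.

Number the rows of $T\in\T_n$ from the bottom and its columns from the left.
Let $\varphi(i)$ be the row of the lowest letter in column $i$. Let $\psi(j)=j$
if row $j$ is free. Otherwise let $\psi(j)$ be the row of the next letter above
the $\beta$ of row $j$, in the same column. When the required letter does not
exist, the value is $n+1$. The second tableau of Figure \ref{fig} gives
$\varphi=(2,3,4,4)$ and $\psi=(1,5,3,5)$.

\begin{proposition}
The map $T\mapsto(\varphi,\psi)$ is a bijection from $\T_n$ to $\mathcal{P}_n$.
Filled corners correspond to fixed points of $\varphi$, free rows to fixed
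points of $\psi$, and free columns to occurrences of the value $n+1$.
\end{proposition}

\begin{proof}
Each letter is either the lowest in its column or the next one above a $\beta$,
so the number of a nonempty row is a value. An empty row $j$ has $\psi(j)=j$.
Hence $(\varphi,\psi)\in\mathcal{P}_n$. The claims on fixed points are
immediate. The value $n+1$ arises once for each column that is empty or whose
highest letter is $\beta$, and these are the free columns.

Given $(\varphi,\psi)\in\mathcal{P}_n$, we build a preimage from the bottom up.
Before filling row $j$, label each column $i\leq j$ that is still free by the row
prescribed for its next letter. This is $\varphi(i)$ if the column is empty, and
$\psi(k)$ if its highest letter lies in row $k$. Suppose inductively that the
labels, with multiplicity, are the terms at least $j$ in the list
\[
\varphi(1),\dots,\varphi(j),\ \psi(1),\dots,\psi(j-1).
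\]
Row $j$ is then forced: $S$ consists of its cells in the columns labelled $j$,
and it has a $\beta$ exactly when $\psi(j)>j$. This is possible, because if
$\psi(j)>j$ then $j$ occurs in the list and $S\neq\emptyset$. Passing to the next
row removes the labels $j$, adds $\psi(j)$ if it exceeds $j$, and adds
$\varphi(j+1)$ if $j<n$. The induction therefore continues, and only labels
$n+1$ remain at the end. So there is exactly one preimage.
\end{proof}

Exchanging $\varphi$ and $\psi$ thus gives an involution of $\T_n$ that
exchanges $b$ and $c$. An involution with this property is mentioned in
\cite{CJW11}, where it is attributed to Josuat-Verg\`es.

\subsection{The Matrix Ansatz and corners}

There is also a short route through the Matrix Ansatz, which needs no explicit
matrices and shifts $c$ in place of $a$. Read the border of a diagram from the
northeast, writing $D$ for a south step and $E$ for a west step. Rows and columns
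of length $0$ are allowed. Let $\Tab(X)$ count the alternative tableaux with
border $X$ by free columns ($a$) and free rows ($b$), and extend $\Tab$ linearly.
As in \cite{CoWi07,Vie08},
\[
\Tab(EX)=a\Tab(X),\qquad \Tab(XD)=b\Tab(X),\qquad
\Tab(XDEY)=\Tab\big(X(ED+D+E)Y\big).
\]
The last identity comes from deleting an empty corner, the column of a corner
$\alpha$, or the row of a corner $\beta$. Doing so at all $n$ corners of
$(DE)^n$ gives $A_n=\Tab(M_c^n)$, where $M_c=ED+c(D+E)$ is the operator of
\cite{CJW11}. Modulo the relation $DE=ED+D+E$, we have
\[
M_c=(E+c)(D+c)-c^2,\qquad M_{c+1}=(D+c)(E+c)-c^2.
\]
This exchange of factors is an instance of the classical Darboux transformation.
It gives $(D+c)M_c=M_{c+1}(D+c)$, and hence
$M_c^n+c^2M_c^{n-1}=(E+c)M_{c+1}^{n-1}(D+c)$. Applying $\Tab$, we find
\[
A_n(a,b,c)=(c+a)(c+b)A_{n-1}(a,b,c+1)-c^2A_{n-1}(a,b,c).
\]
Thus $A_n(a,b,c)=f_{n+1}(c,a,b)$. If one takes the symmetry of $f_n$ from
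\cite{DuFo76}, this is a second proof of Proposition \ref{prop}.

\end{document}
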